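# Riemann sums and the top Borel class of $GL(N,\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Bismut and Lott that the Borel class of degree $2N-1$ is zero on $GL(N,\mathbb Z)$. The usual representative of the class is written as a Gaussian integral over $\mathbb C^N$ whose Riemann sums are exact forms.

CONTENTS

I - The Borel classes of a flat bundle

II - Vanishing of the top Borel class

&nbsp;

A flat complex vector bundle of rank $N$ has characteristic classes in degrees $1,3,\ldots,2N-1$, the Borel classes. Bismut and Lott [BL2] proved that the last of these is zero when the holonomy is integral. This paper proves their theorem using Cramer's rule, an integration by parts and the convergence of Riemann sums.

The model for the theorem is Sullivan's result that a flat $SL(N,\mathbb Z)$-bundle has zero rational Euler class [Su]. Bismut and Cheeger [BC] refined this by constructing a primitive of the Euler form as a sum over the integer lattice. Bismut and Lott found an analogous construction in odd degree.

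To state the result, let $(E,\nabla^E)$ be a flat complex bundle of rank $N$ on a smooth manifold $B$. As in [BL2], we write $n_j^z(\nabla^E)\in \mathrm H^{2j-1}(B;\mathbb R)$ for its Borel classes, and $n^z_{j,\mathbb C^N}$ for the universal classes in the cohomology of the discrete group $GL(N,\mathbb C)$. A *lattice* will mean a discrete subgroup $L\subset\mathbb C^N$ of rank $2N$. Put

$$\Gamma_L=\{g\in GL(N,\mathbb C) : gL=L\}.$$

For $L=\mathbb Z^N+i\mathbb Z^N$, this group contains $GL(N,\mathbb Z)$.

**Theorem 0.1 :** *Suppose that $N\geq 1$ and that the holonomy of $\nabla^E$ lies in $\Gamma_L$ for some lattice $L$. Then $n_N^z(\nabla^E)=0$ in $\mathrm H^{2N-1}(B;\mathbb R)$. In particular, this holds when the holonomy lies in $GL(N,\mathbb Z)$.*

In terms of group cohomology, this reads as follows.

**Theorem 0.2 :** *For each subgroup $\Gamma\subset\Gamma_L$, and in particular for $\Gamma=GL(N,\mathbb Z)$, the class $n^z_{N,\mathbb C^N}$ restricts to zero in $\mathrm H^{2N-1}(\Gamma;\mathbb R)$.*

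For $GL(N,\mathbb Z)$ with $N$ odd, these are Theorems 0.1 and 0.2 of [BL2]. For even $N$ the statement about $GL(N,\mathbb Z)$ is trivial. By contrast, if $j$ and $N$ are odd and $1<j<N$, then $n^z_{j,\mathbb C^N}$ is nonzero on $GL(N,\mathbb Z)$. This is due to Borel [Bo] for large $N$; see [Br] for the general case and its history.

We know of three earlier routes to the vanishing theorem. One applies an index theorem for families to a torus bundle, either the analytic theorem of [BL1], as in [BL2, Appendix A], or the homotopy-theoretic one of [DWW]. Another is Franke's work on the Eisenstein cohomology of congruence subgroups [F]. That work treats general arithmetic groups, and we claim novelty only for our proof. The third and most elementary route is Section 2 of [BL2]. It builds a variant of the Mathai-Quillen form by Berezin integration in two sets of Grassmann variables and proves a transgression formula for it. The lattice sum of this form is then evaluated in two limits, one by a Berezin-integral identity for the determinant and the other by Poisson summation.

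Our argument works with complex vectors, even when $E$ is real. In a local flat frame, each $v\in\mathbb C^N$ gives a $(2N-1)$-form $\alpha_v$ with two properties: it has a natural primitive, and its integral over $v$ is a nonzero multiple of the Borel form. Summing over $v\in\epsilon L$ therefore gives an exact form on all of $B$. Suitably normalized, this sum is a Riemann sum for the integral, and letting $\epsilon\to0$ proves the theorem. No Berezin integral, Thom form, transgression formula or Fourier transform is needed, and only one limit is taken. From [BL2] we use only the definition of the classes. Since we work with differential forms, we do not address the request in [BL2] for a topological proof like Sullivan's.

Several of the ideas have precedents. Summing Gaussian forms over a flat lattice comes from [BC] and [BL2]; for Eisenstein classes of degree $N-1$ over imaginary quadratic fields, see [BCG]. Goncharov [G] expressed the top Borel class by an integral over $\mathbb{CP}^{N-1}$, and Portner [P] used Gaussian integration over $\mathbb C^N$ to study periods of the Borel form. Our Lemma 2.3 is an instance of Wick's formula. Shrinking a lattice to turn a sum into an integral is a classical device of the geometry of numbers, used for example in [Si].

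Section 1 recalls the definition of the classes. Section 2 contains the proof, and ends with an explicit primitive of the Borel form.

## I - The Borel classes of a flat bundle

This section contains only standard material. We fix notation in a) and define the classes in b).

### a) Conventions

Differential forms have complex coefficients, and $d$ always denotes exterior differentiation on $B$. Matrices of forms are multiplied using the wedge product. Elements of $\mathbb C^N$ are columns, $v^*$ is the conjugate transpose of $v$, and $|v|^2=v^*v$. Lebesgue measure on $\mathbb C^N$ is denoted by $\mu$.

### b) Definition of the classes

Choose a Hermitian metric on $E$. In a local flat frame, it is a function $h$ with values in the positive-definite Hermitian matrices. Put

$$\omega=h^{-1}dh. \tag{1.1}$$

A constant change of frame $g\in GL(N,\mathbb C)$ acts on coordinate vectors, on $h$ and on $\omega$ by

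$$v\mapsto g^{-1}v,\qquad h\mapsto g^*hg,\qquad \omega\mapsto g^{-1}\omega g. \tag{1.2}$$

Hence the forms $\operatorname{Tr}[\omega^k]$ are defined on all of $B$. Moving the first factor of $\operatorname{Tr}[\omega^{2m}]$ past the other $2m-1$ changes its sign, so

$$\operatorname{Tr}[\omega^{2m}]=0\qquad (m\geq1). \tag{1.3}$$

Since $d\omega=-\omega^2$, we get $d\operatorname{Tr}[\omega^{2j-1}]=-\operatorname{Tr}[\omega^{2j}]=0$.

**Definition 1.1 :** The class $n_j^z(\nabla^E)$ is the de Rham class of

$$j\,2^{-(2j-1)}(2i\pi)^{-(j-1)}\operatorname{Tr}[\omega^{2j-1}]. \tag{1.4}$$

This is the normalization of [BL2, (1.15)]. The form (1.4) is real, because conjugating the trace reverses the order of $2j-1$ one-forms and so multiplies it by $(-1)^{j-1}$. Its class does not depend on $h$, because any two metrics are joined by a metric over $B\times[0,1]$.

The universal class $n^z_{j,\mathbb C^N}$ lives on the classifying space of the discrete group $GL(N,\mathbb C)$. Its pullback under the classifying map of any flat bundle $E$ is $n_j^z(\nabla^E)$.

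## II - Vanishing of the top Borel class

In a) we attach a closed form to each nonzero local flat section, and in b) we compute a Gaussian integral. Theorems 0.1 and 0.2 are deduced in c). The explicit primitive is given in d).

Throughout the section, the holonomy of $E$ lies in $\Gamma_L$. Cover $B$ by coordinate charts carrying flat frames whose transition matrices belong to $\Gamma_L$, and call these frames *admissible*. An element $g\in\Gamma_L$ preserves the covolume of $L$, so $|\det g|=1$. By (1.2), the function $\det h$ is then the same in all admissible frames. Replacing $h$ by $(\det h)^{-1/N}h$, we arrange that

$$\det h=1 \tag{2.1}$$

in every admissible frame.

### a) A closed form

**Definition 2.1 :** In an admissible frame, associate to a constant vector $v\in\mathbb C^N$ the function $q_v$ and the 2-form $b_v$ given by

$$q_v=v^*hv,\qquad b_v=v^*h\,\omega^2v=d(v^*h)\wedge h^{-1}d(hv). \tag{2.2}$$

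Both are unchanged by the substitutions (1.2). Note that $dq_v=v^*h\,\omega v$.

**Lemma 2.2 :** *For $v\neq0$, the form $q_v^{1-2N}\,b_v^{N-1}$ is closed.*

**Proof :** After a constant change of frame, $v$ is the first basis vector $e_1$, and $\det h$ is still constant. Write $q=q_v=h_{11}$ and $he_1=qu$, so that $u=(1,u_2,\ldots,u_N)^T$. Then

$$b_v=(u^*dq+q\,du^*)\wedge h^{-1}(u\,dq+q\,du).$$

The cross terms vanish, since $h^{-1}u=e_1/q$, $u^*h^{-1}=e_1^*/q$ and $du_1=0$. As $dq\wedge dq=0$, what remains is

$$b_v=q^2\sum_{j,k=2}^N(h^{-1})_{jk}\,d\bar u_j\wedge du_k. \tag{2.3}$$

By Cramer's rule applied to $h^{-1}$, the matrix $\big((h^{-1})_{jk}\big)_{j,k\geq2}$ has determinant $h_{11}\det(h^{-1})=q/\det h$. Raising (2.3) to the power $N-1$ therefore gives

$$q^{1-2N}\,b_v^{N-1}=\frac{(N-1)!}{\det h}\;d\bar u_2\wedge du_2\wedge\cdots\wedge d\bar u_N\wedge du_N, \tag{2.4}$$

which is closed. (For $N=1$, empty products and determinants equal 1.) ∎

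### b) A Gaussian integral

**Lemma 2.3 :** *For all integers $k,m\geq0$,*

$$\pi^{-N}\int_{\mathbb C^N}e^{-q_v}\,(v^*h\,\omega^kv)\wedge b_v^m\;d\mu(v)=m!\,\operatorname{Tr}[\omega^{k+2m}]. \tag{2.5}$$

**Proof :** Denote the left side by $J(k,m)$, and fix a point of $B$. By (2.1), a constant change of frame which preserves $\mu$ makes $h$ the identity matrix at that point. Since $\bar v_je^{-|v|^2}=-\frac{\partial}{\partial v_j}e^{-|v|^2}$, integration by parts gives

$$J(k,m)=\pi^{-N}\int_{\mathbb C^N}e^{-|v|^2}\sum_{j=1}^N\frac{\partial}{\partial v_j}\Big((\omega^kv)_j\wedge b_v^m\Big)\,d\mu(v).$$

For $m=0$ this equals $\operatorname{Tr}[\omega^k]$, as claimed. For $m\geq1$, note that $\partial b_v/\partial v_j=(v^*\omega^2)_j$ is a 2-form, and so commutes with $(\omega^kv)_j$. The product rule gives

$$J(k,m)=\operatorname{Tr}[\omega^k]\wedge J(2,m-1)+m\,J(k+2,m-1). \tag{2.6}$$

By induction on $m$, we have $J(2,m-1)=(m-1)!\operatorname{Tr}[\omega^{2m}]$, which is zero by (1.3), and the last term of (2.6) is $m!\operatorname{Tr}[\omega^{k+2m}]$. ∎

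### c) Proof of the vanishing theorems

Let $V$ be the volume of $\mathbb C^N/L$. We recall the usual estimate for Riemann sums. If $f$ is a smooth function on $\mathbb C^N$ with $|f(v)|+|\nabla f(v)|\leq Ce^{-c|v|^2}$ for some $C,c>0$, then for $0<\epsilon\leq1$,

$$V\epsilon^{2N}\sum_{v\in\epsilon L}f(v)=\int_{\mathbb C^N}f\,d\mu+\mathcal O(\epsilon), \tag{2.7}$$

with a constant depending only on $C$, $c$ and $L$. To see this, let $D$ be the diameter of a fundamental parallelepiped $P$ of $L$ with a vertex at $0$. For $w\in v+\epsilon P$ we have $|f(v)-f(w)|\leq\epsilon D\sup_{|w'-w|\leq D}|\nabla f(w')|$, and this supremum is an integrable function of $w$.

**Proof of Theorem 0.1 :** Let $F(x)=\int_x^\infty s^{2N-1}e^{-s}\,ds$, which is a polynomial times $e^{-x}$. In an admissible frame, put

$$\alpha_v=e^{-q_v}\,dq_v\wedge b_v^{N-1},\qquad \beta_v=-F(q_v)\,q_v^{1-2N}\,b_v^{N-1}, \tag{2.8}$$

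where $\beta_v$ is defined for $v\neq0$. Then $\alpha_0=0$, and Lemma 2.2 gives $d\beta_v=\alpha_v$ for $v\neq0$. For $\epsilon>0$, set

$$\eta_\epsilon=V\epsilon^{2N}\sum_{v\in\epsilon L\setminus\{0\}}\beta_v. \tag{2.9}$$

On a compact subset of a chart we have $q_v\geq c|v|^2$ for some $c>0$, so the series converges uniformly there, together with all its derivatives. A change of admissible frame preserves $\epsilon L$, and so only permutes the terms. Thus $\eta_\epsilon$ is a smooth form on all of $B$.

Each coefficient of $\alpha_v$ is $e^{-q_v}$ times a polynomial in $v,\bar v$ which depends smoothly on the point of $B$. We can therefore apply (2.7), followed by Lemma 2.3 with $k=1$ and $m=N-1$. This gives, locally uniformly on $B$,

$$
\begin{aligned}
d\eta_\epsilon=V\epsilon^{2N}\sum_{v\in\epsilon L}\alpha_v
&=\int_{\mathbb C^N}\alpha_v\,d\mu(v)+\mathcal O(\epsilon)\\
&=\pi^N(N-1)!\,\operatorname{Tr}[\omega^{2N-1}]+\mathcal O(\epsilon).
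\end{aligned}\tag{2.10}
$$

Let $Z$ be a smooth singular $(2N-1)$-cycle in $B$. By Stokes' theorem, $\int_Zd\eta_\epsilon=0$. Since $Z$ has compact support, we may let $\epsilon\to0$ to get $\int_Z\operatorname{Tr}[\omega^{2N-1}]=0$. By de Rham's theorem, $n_N^z(\nabla^E)=0$. ∎

**Proof of Theorem 0.2 :** Take a simplicial complex as a model of $B\Gamma$. A class $x\in\mathrm H_{2N-1}(B\Gamma;\mathbb R)$ is carried by a finite subcomplex $K$, and $K$ is a retract of an open subset $B$ of a Euclidean space. So $x$ comes from the homology of $B$ under the map $\nu:B\to K\subset B\Gamma$. This map classifies a flat bundle $E$ with holonomy in $\Gamma$. It pulls back the restriction of $n^z_{N,\mathbb C^N}$ to $n_N^z(\nabla^E)$, which is zero by Theorem 0.1. The restricted class thus pairs to zero with every $x$, and so it vanishes. ∎

### d) An explicit primitive

Bismut and Lott also exhibit a primitive, by analytic continuation of a Dirichlet series [BL2, Theorems 2.24 and 2.25]. In our setting, the forms $\eta_\epsilon$ themselves converge to one. For $N=1$ there is nothing to do, as (2.1) makes $\omega$ zero.

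**Theorem 2.4 :** *For $N>1$, the limit*

$$\eta=-V\lim_{\epsilon\to0}\sum_{v\in L\setminus\{0\}}F(\epsilon^2q_v)\,\frac{b_v^{N-1}}{q_v^{2N-1}} \tag{2.11}$$

*exists locally uniformly on $B$, together with all derivatives, and*

$$d\eta=\pi^N(N-1)!\,\operatorname{Tr}[\omega^{2N-1}]. \tag{2.12}$$

**Proof :** Since $q_{\epsilon v}=\epsilon^2q_v$ and $b_{\epsilon v}=\epsilon^2b_v$, the sum in (2.11), multiplied by $-V$, is $\eta_\epsilon$. Differentiating it term by term gives

$$\epsilon\,\frac{\partial\eta_\epsilon}{\partial\epsilon}=2V\epsilon^{2N}\sum_{v\in\epsilon L}e^{-q_v}\,q_v\,b_v^{N-1}. \tag{2.13}$$

By Lemma 2.3 with $k=0$ and $m=N-1$, the integral of $e^{-q_v}q_vb_v^{N-1}$ over $\mathbb C^N$ is a multiple of $\operatorname{Tr}[\omega^{2N-2}]$, which is identically zero by (1.3). Differentiating under the integral sign, every derivative of this integrand along $B$ also has integral zero. By (2.7), the right side of (2.13) and each of its derivatives are $\mathcal O(\epsilon)$, locally uniformly on $B$.

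Hence $\partial\eta_\epsilon/\partial\epsilon$ is bounded for $0<\epsilon\leq1$ in each $C^r$-norm on compact sets. It follows that $\eta_\epsilon$ converges in each of these norms as $\epsilon\to0$. Passing to the limit in (2.10) gives (2.12). ∎
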